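\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\C}{\mathbf C}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Growth of the third and fifth Painlev\'e transcendents]{Sharp growth of the modified third and fifth Painlev\'e transcendents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constant factors, the Nevanlinna characteristic of $w(e^z)$ for every non-algebraic solution $w$ of the third or fifth Painlev\'e equation. It is comparable to $e^{d\kappa r}/\sqrt r$, where $d$ is the transcendence degree of the solution and $\kappa\in\{1,\frac23,\frac12\}$ depends only on the type of the equation. In particular, $w(e^z)$ is subnormal if and only if $w$ is algebraic. No genericity is assumed of the parameters or of the monodromy data. This replaces Shimomura's exponential upper bound by a sharp one and supplies the matching lower bound.
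\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Every solution of the third Painlev\'e equation
\begin{equation}\label{P3}
w_{xx}=\frac{w_x^2}{w}-\frac{w_x}{x}+\frac{\alpha w^2+\beta}{x}+\gamma w^3+\frac{\delta}{w}
\end{equation}
or of the fifth Painlev\'e equation
\begin{equation}\label{P5}
w_{xx}=\Big(\frac1{2w}+\frac1{w-1}\Big)w_x^2-\frac{w_x}{x}+\frac{(w-1)^2}{x^2}\Big(\alpha w+\frac\beta w\Big)+\frac{\gamma w}{x}+\frac{\delta w(w+1)}{w-1}
\end{equation}
is meromorphic on the universal covering of $\C\setminus\{0\}$; see \cite{GLS}. Hence
\[
W(z)=w(e^z)
\]
is meromorphic in the plane. It solves an equation with periodic coefficients, known as the \emph{modified} Painlev\'e equation. We study its Nevanlinna characteristic $T(r,W)$, using the notation of \cite{GO,La}. We call $W$ \emph{subnormal} if $\log T(r,W)=o(r)$.

We assume throughout that $(\alpha,\gamma)\ne(0,0)$ and $(\beta,\delta)\neq(0,0)$ in \eqref{P3}, and that $(\gamma,\delta)\ne(0,0)$ in \eqref{P5}. The excluded equations are solved by elementary functions.

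For the first, second and fourth equations the sharp bounds for the order are $5/2$, $3$ and $4$. Steinmetz \cite{St} gives a unified account, including the solutions of smaller growth. For \eqref{P3} and \eqref{P5}, Shimomura \cite{Sh04} proved

\begin{theoremA}
For every solution there is a constant $K>0$ such that $T(r,W)=O(e^{Kr})$.
\end{theoremA}

Polynomial upper bounds for the number of $a$-points in a sector are given in \cite{Sa} and, under an additional hypothesis on the solution, in \cite{Sh13}. Equidistribution of values is studied in \cite{Sh08}. Elliptic asymptotics along a fixed direction are known under non-vanishing conditions on the monodromy data \cite{ShEll}, and \cite{Sh25} describes all the asymptotics of \eqref{P5} for generic parameters. To our knowledge, the best exponent in Theorem A, a lower bound valid for all solutions, and a description of the subnormal solutions have not been available. We settle these three questions.

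Let $d\in\{0,1,2\}$ be the transcendence degree of $\C(x,w,w_x)$ over $\C(x)$. Define $\kappa$ by the following table.
\[
\begin{array}{llc}
\hline
\text{Equation}&\text{Parameters}&\kappa\\ \hline
\eqref{P3}&\gamma\delta\ne0&1\\
\eqref{P3}&\text{exactly one of $\gamma,\delta$ is zero}&2/3\\
\eqref{P3}&\gamma=\delta=0&1/2\\
\eqref{P5}&\delta\ne0&1\\
\eqref{P5}&\delta=0&1/2\\ \hline
\end{array}
\]
We write $F\asymp G$ if $F/G$ lies between two positive constants for all large values of the variable. The constants may depend on the solution.

\begin{theorem}\label{T:main}
Let $w$ be any solution of \eqref{P3} or \eqref{P5}.
\begin{enumerate}
\item[(a)] If $d=2$, then $T(r,W)\asymp e^{2\kappa r}/\sqrt r$.
\item[(b)] If $d=1$, then $T(r,W)\asymp e^{\kappa r}/\sqrt r$.
\item[(c)] If $d=0$, then $W$ is a rational function of $e^{z/N}$ for some integer $N\geq1$, and $T(r,W)=O(r)$.
\end{enumerate}
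\end{theorem}

The substance of the theorem is (a). Part (c) is immediate, and (b) follows from the known classification of the Riccati solutions.

\begin{corollary}\label{C:sub}
The following are equivalent: $W$ is subnormal; $W$ has finite order; $w$ is algebraic. For every other solution, $r^{-1}\log T(r,W)\to d\kappa$, so $W$ has hyper-order exactly one.
\end{corollary}

We also obtain the exact order of the counting function in wide sectors.

\begin{theorem}\label{T:sector}
Suppose that $\delta\ne0$ and $d=2$. Let $n(R,\Theta)$ be the number of zeros of $w$ in the case \eqref{P3}, or of $1$-points of $w$ in the case \eqref{P5}, in the region $1\le|x|\le R$, $|\arg x|\le\Theta$ of the universal covering. Then $n(R,\Theta)\asymp R^{2\kappa}$ for every sufficiently large fixed $\Theta$.
\end{theorem}

The main contribution to $T(r,W)$ comes from about $\sqrt r$ sheets of the covering, so estimates on a fixed sheet do not suffice. We show that if the tau function has few zeros on some distant sheets, then certain connection coefficients of the associated linear system are exponentially small there. The continuation formulae for these coefficients then force them to vanish on every sheet. This is impossible when $d=2$.

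Several ingredients have precedents. The linear systems are, up to normalization, those of Jimbo and Miwa \cite{JM}. Our determinant for the tau function is a variant of those in \cite{SW,CGL,LNR}. The passage from few poles to a degenerate autonomous limit appears in \cite{St}. Testing growth on every branch by continuation formulae was used for Lommel functions by Chiang and Yu \cite{CY}. The degenerate monodromy data in \S4 are related to the description of algebraic solutions as pull-backs, due to Ohyama and Okumura \cite{Oh}.

In \S2 we reduce all the cases to one system. The upper bound is proved in \S3. The continuation formulae and the degenerate data are studied in \S4, and the proof of Theorem \ref{T:main}(a) is completed in \S5. The remaining statements and two examples are in \S6. Three facts about linear systems are collected in Appendix A. The letter $C$ denotes positive constants whose values may change.

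\section{A common system and its Lax pair}

\subsection{The reduction}
From now on $t=e^z$ and $'=d/dz$. Consider
\begin{equation}\label{sys}
\begin{split}
y'&=t(1-\eta y)-\theta y+2cy^2,\\
c'&=y(\eps^2-c^2)-\frac{k-\theta c-y(\eps^2-c^2)}{1-\eta y},
\end{split}
\end{equation}
where $\theta,\eps,k$ are constants, $y\not\equiv0$ and $\eta y\not\equiv1$. We distinguish three types by an integer $\nu$:
\[
\nu=1:\ \eta=1;\qquad \nu=2:\ \eta=0,\ \eps\ne0;\qquad \nu=3:\ \eta=\eps=0,\ k\ne0.
\]
Eliminate $c$ by the first equation. For $\eta=0$ the system is equivalent to
\begin{equation}\label{y3}
(y'/y)'=4\eps^2y^2-2ky+(\theta+1)t/y-t^2/y^2.
\end{equation}
For $\eta=1$ it is equivalent to \eqref{P5} for $w=1-y$, with
\[
x=t,\quad \alpha=2\eps^2,\quad \beta=2k-2\eps^2-\tfrac12\theta^2,\quad \gamma=-\theta-1,\quad \delta=-\tfrac12 .
\]
All our equations reduce to \eqref{sys}, as follows.
\begin{enumerate}
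\item[(i)] For \eqref{P5} with $\delta\ne0$, put $t=(-2\delta)^{1/2}x$. Here $\nu=1$.
\item[(ii)] For \eqref{P3} with $\delta\ne0$, put $y=xw$ and $t=\frac12(-\delta)^{1/2}x^2$. This gives \eqref{y3} with $\gamma=16\eps^2$ and $\alpha=-8k$, so $\nu=2$ or $3$. If $\delta=0\neq\gamma$, first replace $w$ by $1/w$.
\item[(iii)] For \eqref{P3} with $\gamma=\delta=0$, put $w(x)=v(x^{1/2})^2$. Then $v$ solves \eqref{P3} with parameters $(0,0,2\alpha,2\beta)$.
\item[(iv)] For \eqref{P5} with $\delta=0$, take $\eta=0$, $\eps=1$, $t=-\gamma x/4$, $(k+\theta)^2=8\alpha$ and $(k-\theta)^2=-8\beta$. Put $c=(1+w)/(1-w)$ and define $y$ by the second equation of \eqref{sys}. The first equation is then equivalent to \eqref{P5}. Here $\nu=2$.
\end{enumerate}
These substitutions preserve $d$, which is now the transcendence degree of $\C(t,y,c)$ over $\C(t)$.

We use two standard facts \cite{GO,La}. First, $T(r,F(\cdot+a))$ lies between $(1+o(1))T(r-|a|,F)$ and $(1+o(1))T(r+|a|,F)$. Second, if $\log T(r,F)=O(r)$, then $m(r,F'/F)=O(r)$, and so $T(r,F')\le2T(r,F)+O(r)$. Thus parts (a) and (b) of Theorem \ref{T:main} are equivalent to
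\begin{equation}\label{goal}
T(r,y)\asymp e^{dr/\nu}/\sqrt r\qquad(d=1,2).
\end{equation}

\subsection{The linear system}
Call $z$ \emph{regular} if $y(z)\ne0,\infty$ and $\eta y(z)\ne1$. Fix a regular base point $z_0$ and put $t_0=e^{z_0}$. Along a path of regular points starting at $z_0$, define
\[
\frac{p'}p=\theta+\eta t-2cy,\quad p(z_0)=1,\quad u=yp,\quad q=\frac{\eps^2-c^2}{p},\quad v=\frac{k-\theta c-uq}{p-\eta u}.
\]
Put $\Lambda=\diag(\frac12,-\frac12)$ and
\[
A_0=\begin{pmatrix}\theta/2&u\\ v&-\theta/2\end{pmatrix},\qquad A_1=\begin{pmatrix}c&p\\ q&-c\end{pmatrix}.
\]
Then \eqref{sys} gives
\begin{equation}\label{lax}
A_0'=t[\Lambda,A_1],\qquad A_1'=[\eta t\Lambda+A_0,A_1].
\end{equation}
Indeed, the equations for $u,p,c$ follow directly. Those for $q,v$ follow because $c^2+pq=\eps^2$ and $\theta c+uq+vp-\eta uv=k$ are first integrals of \eqref{lax}. Equations \eqref{lax} are the compatibility conditions of
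\begin{equation}\label{lin}
\lambda\,\partial_\lambda\psi=A(z,\lambda)\psi,\qquad A=t\lambda\Lambda+A_0+\frac{A_1}{\lambda-\eta},
\end{equation}
and $\partial_z\psi=(t\lambda\Lambda+A_0)\psi$. We call \eqref{lin} with $z=z_0$ the \emph{base system}.

Let $G_+(z,\lambda)$ solve $\partial_zG_+=(t\lambda\Lambda+A_0)G_+$ with $G_+(z_0,\lambda)=I$. It is entire in $\lambda$ and has determinant $1$. It carries solutions of the base system to solutions of \eqref{lin}, and it commutes with analytic continuation in $\lambda$.

\begin{lemma}\label{L:G}
Put $s=z-z_0$. For every solution $\psi$ of the base system and all large $\lambda$,
\begin{equation}\label{Gpm}
G_+(z,\lambda)\psi(\lambda)=G_-(z,\lambda)\psi(e^s\lambda),
\end{equation}
where $G_-$ is independent of $\psi$, holomorphic at $\lambda=\infty$, and
\[
G_-=I-\frac1{t\lambda}\int_{z_0}^z tA_1\,dz+O(\lambda^{-2}).
\]
If $\eta=0$, then $A_1(z)=G_+(z,0)A_1(z_0)G_+(z,0)^{-1}$.
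\end{lemma}

\begin{proof}
The function $\phi(z,\mu)=(G_+\psi)(z,e^{-s}\mu)$ satisfies $\partial_z\phi=-A_1\phi/(e^{-s}\mu-\eta)$ and $\phi(z_0,\mu)=\psi(\mu)$. Integrate this equation for large $\mu$ and put $\mu=e^s\lambda$. The last assertion follows from \eqref{lax}.
\end{proof}

\subsection{The Hamiltonian}
Put
\[
U=uv,\qquad f=tc,\qquad S=tc',\qquad \sigma=U+f.
\]
These functions belong to $\C(t,y,c)$. From \eqref{lax} we get $c'=uq-vp$, $\sigma'=f$ and $S=\sigma''-\sigma'$, and also
\begin{align}
S^2&=(kt-\theta f+\eta tU)^2-4U(\eps^2t^2-f^2),\label{S1}\\
S'-S&=2(\eps^2t^2-f^2)+4fU-(\theta+\eta t)(kt-\theta f+\eta tU).\label{S2}
\end{align}

\section{The tau function and the upper bound}

\begin{proposition}\label{P:tau}
There is an entire function $\tau$ with simple zeros such that $\tau'/\tau=\sigma$ and
\begin{equation}\label{taub}
\log|\tau(z)|\le C\big(e^{2|\Re z|/\nu}+|z|^2\big).
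\end{equation}
\end{proposition}

\begin{proof}
\emph{Construction.} Put $s=z-z_0$ and $a(s,\lambda)=A(z_0,e^s\lambda)$. Let $g(s,\lambda)$ solve $\partial_sg=ag$ with $g(0,\lambda)=I$. Then $g=Y(e^s\lambda)Y(\lambda)^{-1}$ for a fundamental matrix $Y$ of the base system. By \eqref{Gpm}, $g=G_-^{-1}G_+$ for small $s$ and large $\lambda$.

For $\rho>\eta$ let $\HH_\rho$ be the $\C^2$-valued Hardy space of $|\lambda|<\rho$, with normalized arc length. Let $P$ be the orthogonal projection of $L^2(|\lambda|=\rho)$ onto $\HH_\rho$, and write $T_g=Pg|_{\HH_\rho}$. In the convex region $\rho|e^s|>\eta$, define operators $Q(s)$ by $Q'=-QT_a$, $Q(0)=I$. The only positive power of $\lambda$ in $a$ occurs in $t\lambda\Lambda$. Hence
\[
(QT_g)'\phi=QPa(I-P)g\phi=Q\,t\Lambda[g\phi]_{-1},
\]
where $[\,\cdot\,]_{-1}$ is the Laurent coefficient of $\lambda^{-1}$. Thus $QT_g=I+K(s)$, where
\begin{equation}\label{K}
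K(s)\phi=\int_0^sQ\,t\Lambda[g\phi]_{-1}\,ds
\end{equation}
is a holomorphic family of trace class operators. The matrix of $K(s)$ in the monomial basis does not depend on $\rho$. Neither does $\tau_0(s)=\det(I+K(s))$, which is the limit of the principal minors. Hence $\tau_0$ is entire.

For small $s$, large $\rho$ and a constant vector $h$, we have $T_g^{-1}h=G_+^{-1}h$, so $gT_g^{-1}h=G_-^{-1}h$. By Lemma \ref{L:G},
\[
\frac{\tau_0'}{\tau_0}=\tr\big(t\Lambda[G_-^{-1}]_{-1}\big)=\int_{z_0}^ztc\,dz=\sigma(z)-\sigma(z_0).
\]
We take $\tau(z)=\tau_0(z-z_0)e^{\sigma(z_0)z}$. At a zero of multiplicity $n$, the leading terms of \eqref{S1} give $4n^2=4n^3$, so $n=1$.

\emph{The estimate.} Fix $s$, and put
\[
\ell=\Re s,\qquad B=e^{|\ell|/\nu}+|s|,\qquad \rho=2e^{|\ell|/\nu-\max(\ell,0)}.
\]
As $s_1$ moves from $0$ to $s$, let $m=\rho|e^{s_1}|$. The two end values of $m$ are $2e^{|\ell|/\nu}$ and $2e^{|\ell|/\nu-|\ell|}$. Choose the path which runs horizontally until $m=2$, then vertically, then horizontally.

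On $|\lambda|=\rho$ we have $\|a\|\le Cm$ if $\nu=1$, since then $m\geq2$. If $\nu=2$, we have $\|a\|\le C(m+m^{-1})$. If $\nu=3$, then $A_1(z_0)$ is nilpotent, and we use a basis in which it is strictly upper triangular. With $D=\diag(\min(m,1)^{1/2},1)$ we have $\|DaD^{-1}\|\le C(m+m^{-1/2})$. Moreover $D$ commutes with $P$, its logarithmic derivative along the path is bounded, and $\|D^{\pm1}\|\le e^{CB}$.

In each case the bound has integral $O(B)$ along the path, and the same holds with $2\rho$ in place of $\rho$. By Gronwall's inequality, both $\|g\|$ on $|\lambda|=\rho$ and the norm of $Q$ on $\HH_{2\rho}$ are at most $e^{CB}$ along the path. Since $|t|\rho\le CB$, \eqref{K} shows that $K(s)$ maps $\HH_\rho$ into $\HH_{2\rho}$ with norm at most $e^{CB}$. The inclusion $\HH_{2\rho}\subset\HH_\rho$ has singular values $2^{-n}$, $n\geq 0$, each taken twice. Therefore
\[
|\tau_0(s)|\le\prod_{n\ge0}\big(1+e^{CB}2^{-n}\big)^2\le e^{CB^2},
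\]
which proves \eqref{taub}.
\end{proof}

\begin{corollary}\label{C:up}
If $d=2$, then $T(r,y)=O(e^{2r/\nu}/\sqrt r)$ and $N(r,1/\tau)=O(T(r,y)+r)$.
\end{corollary}

\begin{proof}
Integrating \eqref{taub} over $|z|=r$ gives $T(r,\tau)=O(e^{2r/\nu}/\sqrt r)$. Since $d=2$, the function $c$ is not constant. The relations $c=\sigma'/t$, $U=\sigma-\sigma'$ and
\[
2y(\eps^2-c^2)=c'+k-\theta c+\eta U
\]
then express $y$ rationally in $t,\sigma,\sigma',\sigma''$. This proves the first bound. The second holds because $N(r,1/\tau)=N(r,\sigma)$ and $\sigma\in\C(t,y,y')$.
\end{proof}

\section{Continuation formulae and degenerate monodromy}

This section concerns the base system. We write $[\psi,\chi]$ for the determinant of two solutions, which is constant, and $\psi\sim\chi$ if they are proportional.

\subsection{Recessive solutions}
On the universal covering of $|\lambda|>\eta$, put $\M\psi(\lambda)=\psi(e^{-2\pi i}\lambda)$. Let $E_\infty=t_0\lambda/2$, with $\arg E_\infty=\Im z_0+\arg\lambda$. By the classical theory \cite{Wa}, there are solutions $\psi_j$, $j\in\mathbf Z$, such that
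\begin{equation}\label{psi}
\psi_j=\exp\big\{(-1)^{j+1}(E_\infty+\tfrac\theta2\log\lambda)\big\}(v_j+o(1))
\end{equation}
as $\lambda\to\infty$ in $|\arg E_\infty-j\pi|\le\pi$. The vector $v_j$ is a non-zero multiple of the first coordinate vector for odd $j$, and of the second for even $j$.

If $\nu=2$, let $b$ be any number with $b^2=\pm2\eps$, and put $E_0=b^2/(2\lambda)$. If $\nu=3$, let $b$ be any number with $b^3=2k$, and put $E_0=(2b^3/\lambda)^{1/2}$. Fix $\arg b$, and set $\arg E_0=(\nu\arg b-\arg\lambda)/(\nu-1)$. There are solutions $\chi_j$ such that, as $\lambda\to0$ in $|\arg E_0-j\pi|\le\pi$,
\begin{equation}\label{chi}
\chi_j=\begin{cases}
\exp\{(-1)^{j+1}(E_0+\theta_0\log\lambda)\}(\tilde v_j+o(1)),&\nu=2,\\
\exp\{(-1)^{j+1}E_0\}\,V_0\diag(\lambda^{-1/4},\lambda^{1/4})(\tilde v_j+o(1)),&\nu=3.
\end{cases}
\end{equation}
For $\nu=2$, $\theta_0$ is a constant and $\tilde v_j$ is an eigenvector of $A_1(z_0)$, whose eigenvalue alternates with $j$. For $\nu=3$, $V_0\in SL_2(\C)$ satisfies $V_0^{-1}A_1(z_0)V_0=J:=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$.

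Always $\psi_j\not\sim\psi_{j+1}$ and $\chi_j\not\sim\chi_{j+1}$. We normalize the solutions so that
\begin{equation}\label{cont}
\M\psi_j=\psi_{j+2},\qquad \M\chi_j=\chi_{j-2}\ \ (\nu=2),\qquad \M\chi_j=\chi_{j-1}\ \ (\nu=3).
\end{equation}
Then $|v_j|$ and $|\tilde v_j|$ are $e^{O(|j|+1)}$.

If $\nu=1$, we identify solutions with their branches in $0<\arg\lambda<\pi$. Let $M_0,M_1$ be the operators of counterclockwise continuation around $0$ and $1$. Then
\begin{equation}\label{MM}
M_1M_0=\M^{-1},\qquad \tr M_1=2\cos2\pi\eps,\qquad \tr M_0=2\cos2\pi\sqrt{\theta^2/4+\eps^2-k}.
\end{equation}

\subsection{The connection coefficients}
We shall meet four cases. In each we define numbers $X_j$, and in the last also $X_j^*$:
\[
\begin{array}{ccl}
\hline
\text{Case}&\nu&\text{Coefficients}\\ \hline
1&1&X_j=[\psi_j,M_1\psi_j]\,[\psi_{j+1},M_0\psi_{j+1}]\\
2&1&X_j=[\psi_j,M_0\psi_{j+1}]\\
3&2&X_j=[\psi_j,\chi_j]\,[\psi_{j+1},\chi_{j-1}]\\
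4&3&X_j=[\psi_j,\chi_j]\,[\psi_{j+1},\chi_{j}],\quad X_j^*=[\psi_j,\chi_j]\,[\psi_{j+1},\chi_{j-1}]\\ \hline
\end{array}
\]

\begin{lemma}\label{L:rec}
There are $N$ and $C$ with the following property. For each $j$, either $X_{j+2m}=0$ for all $m\in\mathbf Z$, or
\[
\max_{0\le i<N}|X_{j+2m+2i}|\ge C_jC^{-|m|}\qquad(m\in\mathbf Z)
\]
with some $C_j>0$. The same holds for $X^*$.
\end{lemma}

\begin{proof}
By \eqref{cont}, $X_{j+2m}$ is a linear function of the $m$th power of a fixed invertible operator, namely a tensor product of powers of $\M$. By the Cayley--Hamilton theorem, it satisfies a linear recurrence in $m$ with constant coefficients, the first and last of which are non-zero. Solve this recurrence in both directions.
\end{proof}

\subsection{Degenerate data}
Suppose that $d=2$. For all but countably many $z$, the numbers $t,y(z),c(z)$ are algebraically independent over $\mathbf Q(\theta,\eps,k)$. Call such a $z$ \emph{generic}.

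\begin{proposition}\label{P:deg}
If $z_0$ is generic, then in each of the four cases the coefficients do not all vanish.
\end{proposition}

\begin{proof}
Let $Y$ be a fundamental matrix of the base system.

\emph{Step 1: four properties which do not hold.}
\begin{enumerate}
\item[(P1)] The ratio of the components of some solution is an algebraic function with a branch meromorphic at $\infty$.
\item[(P2)] $\nu=1$, and $M_0$ or $M_1$ is scalar.
\item[(P3)] $\nu\le2$, and the germ $H=Y(\iota(\lambda))Y(\lambda)^{-1}$ at a finite fixed point of $\iota$ is a rational matrix times the square root of a rational function. Here $\iota(\lambda)=1-\lambda$ if $\nu=1$, and $\iota(\lambda)=b^2/(t_0\lambda)$ if $\nu=2$. The germ is normalized to be $I$ at the fixed point.
\item[(P4)] $\nu=3$, and $Y=H\mathcal A(Z)$, where $\mathcal A$ is a Wronskian matrix of Airy's equation and $H,Z$ are rational in $\lambda^{1/6}$.
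\end{enumerate}
Each property confines $\tr\M$ to a finite set depending only on $\theta,\eps,k$. Under (P1), the solution in question is a convergent formal solution at $\infty$, so $\tr\M=2\cos\pi\theta$. Under (P2) use \eqref{MM}. Under (P3) we have $M_1=\pm M_0$ if $\nu=1$, and $\M^2=\pm I$ if $\nu=2$. Under (P4) we have $\M^6=I$.

Each property is also preserved when we apply to the base system an automorphism of $\C$ which fixes $\theta,\eps,k$. For (P1) and (P4) this holds because they assert that a differential equation with rational coefficients has an algebraic solution of a specified form. Property (P2) says that there is a formal fundamental matrix in powers of $(\lambda-\lambda_*)^{1/2}$, where $\lambda_*=0$ or $1$. In (P3), $H$ is the unique normalized power series solution of a linear equation with rational coefficients.

The base system is determined by the triple $(t_0,y(z_0),c(z_0))$. Any algebraically independent triple can be carried to any other by such an automorphism, and these triples have full measure in $\C^3$. So if one of the properties held, then $\tr\M$ would take only finitely many values on a set of full measure. Now $\tr\M$ is holomorphic on the connected set of triples with $y(1-\eta y)\ne0$. At $t_0=0$ it equals $2\cos2\pi\sqrt{\theta^2/4+uv}$, which is not constant. Hence none of (P1)--(P4) holds.

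\emph{Step 2: a criterion for \textup{(P1)}.} If $\psi_j$ is an eigenvector of $\M$, then \eqref{psi} holds in all directions. The ratio of the components of $\psi_j$ is then meromorphic at $\infty$. The same applies to $\chi_j$ at $0$ when $\nu=2$. Consequently (P1) holds in each of the following situations:
\begin{itemize}
\item $\nu=2$, and an eigenvector of $\M$ is proportional to some $\psi_j$ and to some $\chi_l$;
\item $\nu=1$, and some $\psi_j$ is an eigenvector of both $M_0$ and $M_1$;
\item $\nu=1$, and both $M_0$ and $M_1$ interchange the lines of $\psi_0$ and $\psi_1$.
\end{itemize}
In the last two we use that $0$ and $1$ are regular singular points. So none of these situations occurs.

\emph{Step 3.} Suppose that all the coefficients vanish.

\emph{Case 1.} For each $j$, either $\psi_j$ is an eigenvector of $M_1$, or $\psi_{j+1}$ is an eigenvector of $M_0$. Suppose that the first alternative holds for $j$ and the second for $j+1$. Since $\psi_j=M_1M_0\psi_{j+2}$, we get $\psi_j\sim\psi_{j+2}$, and this is a common eigenvector, contrary to Step 2. Thus the first alternative, once true, remains true as $j$ increases. Hence three consecutive solutions $\psi_j,\psi_{j+1},\psi_{j+2}$ are eigenvectors of the same $M_i$. If $\psi_j\sim\psi_{j+2}$, then $\psi_j$ is again a common eigenvector. Otherwise $M_i$ is scalar, which is (P2).

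\emph{Case 2.} We have $M_0\psi_{j+1}\sim\psi_j$ for all $j$. By \eqref{MM}, also $M_1\psi_{j+1}\sim\psi_j$. Step 2 excludes $\psi_2\sim\psi_0$. So $M_0^{-1}M_1$ fixes three lines, and $M_1=\pm M_0$. The map $\iota$ interchanges the loops around $0$ and $1$. Therefore $H=Y(1-\lambda)Y(\lambda)^{-1}$, continued from $\lambda=\frac12$, changes at most by a sign along them.

Continue $H$ to $\infty$ through the upper half-plane. The relation $M_0\psi_{j+1}\sim\psi_j$ says that $Y(1-\lambda)$ and $Y(\lambda)$ have the same recessive vectors in every sector. By Lemma \ref{L:mod}, $H$ grows at most polynomially at $\infty$. It also does so at $0$ and $1$. This gives (P3).

\emph{Case 3.} For each $j$, either $\psi_j\sim\chi_j$ or $\psi_{j+1}\sim\chi_{j-1}$. If the first alternative holds for $j$ and the second for $j+1$, then $\psi_j\sim\chi_j\sim\psi_{j+2}$. If the first holds for $j$ and the second for $j-1$, then $\chi_j\sim\psi_j\sim\chi_{j-2}$. Step 2 excludes both. Hence there is $m\in\{0,2\}$ with $\chi_l\sim\psi_{l+m}$ for all $l$.

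Applying $\M$ gives $\psi_{j+4}\sim\psi_j$, while $\psi_2\not\sim\psi_0$ by Step 2. So $\M$ interchanges two lines, and $\M^2=-I$. The map $\iota$ interchanges $E_0$ and $E_\infty$. Lift it to the covering so that $\arg E_\infty(\iota(\lambda))=\arg E_0(\lambda)+m\pi$; this lift has a fixed point. Then $Y(\iota(\lambda))$ and $Y(\lambda)$ have the same recessive vectors in every sector at $0$ and at $\infty$. Also $H$ changes sign around $0$. Lemma \ref{L:mod} gives (P3).

\emph{Case 4.} Since $\chi_j\not\sim\chi_{j-1}$, the equations $X_j=X_j^*=0$ give $\psi_j\sim\chi_j$ for all $j$. Applying $\M$ gives $\psi_{j+2}\sim\psi_{j-1}$. Thus there are exactly three lines, which $\M$ permutes cyclically, and $\M^3=\pm I$. Put
\[
Z=(3t_0/4)^{2/3}\big(\lambda+2b\,t_0^{-2/3}\big)\lambda^{-1/3}.
\]
At $\infty$ we have $\frac23Z^{3/2}=E_\infty+O(1)$, and at $0$ we have $\frac23Z^{3/2}=E_0+O(1)$. At either point, $\arg Z$ is asymptotic modulo $2\pi$ to two thirds of the argument of the exponent. So $\mathrm{Ai}(e^{-2\pi ij/3}Z)$ is recessive in the $j$th sector at both points.

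Choose $Y$ so that its three recessive lines agree with those of $\mathcal A$. Then $H=Y\mathcal A(Z)^{-1}$ is single-valued in $\lambda^{1/6}$. By Lemma \ref{L:mod} it is rational in $\lambda^{1/6}$, which is (P4).

In every case we have contradicted Step 1.
\end{proof}

\section{Proof of Theorem \ref{T:main}(a)}

Assume that $d=2$, and take $z_0$ generic. The lower bound rests on the following local statement.

\begin{proposition}\label{P:local}
There is $L>0$ with the following property. If $\Re z_*$ is sufficiently large and $|\Im z_*|\le(\Re z_*)^{1/2}$, then the number of zeros of $\tau$ in $|z-z_*|<L$ is $\asymp e^{2\Re z_*/\nu}$, uniformly in $z_*$.
\end{proposition}

We prove it by means of three lemmas. Put $\xi=e^{z/\nu}$.

\begin{lemma}\label{L:low}
If $s$ is large and $m$ is an integer with $|m|\le\sqrt s$, then $\log|\tau|\ge-Ce^{2s/\nu}$ at some point of the segment $\Re z=s$, $|\Im z-2\pi\nu m|\le\pi\nu/2$.
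\end{lemma}

\begin{proof}
Put $R=e^{s/\nu}$. In the rectangle $0\le\Re z\le s$, $|\Im z-2\pi\nu m|\le\pi\nu/2$, we have $\log|\tau|\le C_1(|\xi|^2+m^2)$ by \eqref{taub}. Suppose that $\log|\tau|\le-(C_1+1)R^2$ on the whole segment. Then
\[
\log|\tau|\le C_1(2+m^2-\Re\xi^2)-R\,\Re(\xi-\xi^{-1})
\]
on the boundary of the rectangle, and hence inside it. In particular $\log|\tau|\le-R/C$ on the unit disc centred at $2+2\pi i\nu m$.

Apply the three circles theorem about this centre, with radii $1$, $\rho$ and $2\rho$, where $\rho=2\pi\nu|m|+|z_0|+3$. Using \eqref{taub} we obtain
\[
\log|\tau(z_0)|\le-\frac{R}{C\log2\rho}+e^{C\rho}.
\]
Since $\rho=O(\sqrt{\log R})$ and $\tau(z_0)\ne0$, this is impossible for large $s$.
\end{proof}

For any fixed $L$, the upper bound in Proposition \ref{P:local} follows from Lemma \ref{L:low}, \eqref{taub} and Jensen's formula. Suppose that the lower bound fails for every $L$. After bounded shifts of the centres, we find points
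\begin{equation}\label{zn}
z_n=\nu(\log R_n+2\pi im_n),\qquad R_n\to\infty,\quad m_n\in\mathbf Z,\quad |m_n|\le\sqrt{\nu\log R_n},
\end{equation}
such that $\tau(z_n+\zeta)$ has $o(R_n^2)$ zeros in every fixed disc. We write $R=R_n$ and $z=z_n+\zeta$, so that $\xi=Re^{\zeta/\nu}$.

\begin{lemma}\label{L:lim}
Along a subsequence, for almost every $\zeta\in\C$,
\[
S/\xi^3\to0,\qquad f/\xi^2\to f_0,\qquad U/\xi^2\to U_0.
\]
The pair $(f_0,U_0)$ does not depend on $\zeta$. It is one of the following, where $b$ is as in \S4.1.
\[
\begin{array}{cccc}
\hline
\text{Case}&\nu&(f_0,U_0)&\Phi(\mu)\\ \hline
1&1&(0,0)&\mu\\
2&1&(1/8,-1/16)&\sqrt{\mu(\mu-1)}\\
3&2&(-b^2/2,0)&\mu+\mu^{-1}\\
4&3&(-b^2/2,-b^2/4)&(\mu+2)^{3/2}\mu^{-1/2}\\ \hline
\end{array}
\]
\textup(The last column is for later use.\textup)
\end{lemma}

\begin{proof}
The subharmonic functions $R^{-2}\log|\tau(z_n+\zeta)|$ are locally uniformly bounded above by \eqref{taub}. By Lemma \ref{L:low}, no subsequence tends locally uniformly to $-\infty$. So a subsequence converges in $L^1_{\rm loc}$ \cite[Theorem 4.1.9]{Ho}.

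In a fixed disc write $\tau(z_n+\zeta)=e^{g_n(\zeta)}\prod_i(\zeta-\zeta_i)$, where the product has $o(R^2)$ factors. Then $R^{-2}\sum_i\log|\zeta-\zeta_i|\to0$ in $L^1$. Hence the harmonic functions $R^{-2}\Re g_n$ converge in $L^1$, and $R^{-2}g_n'$ converges locally uniformly. The limits for different discs agree, and define an entire function $F$.

The discs $|\zeta-\zeta_i|<1/R$ have total area $o(1)$. Outside them, the area integrals of
\[
R^{-2}\sum_i|\zeta-\zeta_i|^{-1},\quad R^{-3}\sum_i|\zeta-\zeta_i|^{-2},\quad R^{-3}\sum_i|\zeta-\zeta_i|^{-3},\quad R^{-4}\sum_i|\zeta-\zeta_i|^{-4}
\]
tend to zero. Thus $\sigma/R^2\to F$, $S/R^3\to0$ and $S'/R^4\to0$ locally in measure. We pass to a subsequence along which this holds almost everywhere.

Fix such a $\zeta$. Substituting $U=\sigma-f$ in \eqref{S1} gives a cubic equation for $f/R^2$ with leading coefficient $4$ and bounded coefficients. So $f$ and $U$ are $O(R^2)$. By \eqref{S1} and \eqref{S2}, any limit point $(f_0,U_0)$ of $(f,U)/\xi^2$ satisfies
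\[
\begin{array}{lll}
\nu=1:&U_0(U_0+4f_0^2)=0,&4f_0U_0-2f_0^2-U_0=0;\\
\nu=2:&U_0(\eps^2-f_0^2)=0,&\eps^2-f_0^2+2f_0U_0=0;\\
\nu=3:&k^2+4U_0f_0^2=0,&f_0(2U_0-f_0)=0.
\end{array}
\]
The solutions are those in the table, with $b=-k/f_0$ when $\nu=3$. For each $\nu$ they are finite in number and are distinguished by $f_0+U_0$. But $f_0+U_0=F(\zeta)e^{-2\zeta/\nu}$, and this entire function must therefore be constant.
\end{proof}

We now use the coefficients $X_j$ of the case, and the value of $b$, given by Lemma \ref{L:lim}. Put $b=1$ and $\arg b=0$ if $\nu=1$.

\begin{lemma}\label{L:small}
For every fixed $j$,
\[
\limsup_{n\to\infty}R_n^{-1}\log|X_{j+2m_n}|<0.
\]
In Case 4 the same holds for $X^*$.
\end{lemma}

\begin{proof}
\emph{Step 1: rescaling.} Fix $\zeta$ such that Lemma \ref{L:lim} applies and all the points $z=z_n+\zeta$ are regular. Put
\[
\lambda=b\xi^{1-\nu}\mu,\qquad \omega=\tfrac12be^{\zeta/\nu},\qquad \varphi=\arg b+\Im\zeta/\nu.
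\]
Then $t\lambda/2=R\omega\mu$, and
\begin{equation}\label{args}
\arg(t\lambda)=\varphi+2\pi m_n+\arg\mu,\qquad \arg E_0=\varphi+2\pi m_n-\frac{\arg\mu}{\nu-1},
\end{equation}
the second formula being for $\nu\geq2$.

Consider the matrices $A_0/\xi$ and $\xi^{\nu-2}A_1$. Their upper left entries tend to $0$ and $f_0$. The four products of an upper right entry with a lower left entry converge, because
\begin{gather*}
uv=U,\qquad t^2pq=\eps^2t^2-f^2,\\
t(uq-vp)=S,\qquad t(uq+vp)=kt-\theta f+\eta tU.
\end{gather*}
Hence there is a diagonal matrix $\Delta=\Delta_n\in SL_2(\C)$ such that $\hat A_0=\Delta A_0\Delta^{-1}/\xi$ and $\hat A_1=\xi^{\nu-2}\Delta A_1\Delta^{-1}$ are bounded. It suffices to treat subsequences along which they converge.

If $\psi$ solves the base system, then $\hat\psi=\Delta G_+\psi$ solves
\begin{equation}\label{res}
\frac{d\hat\psi}{d\mu}=\frac\xi\mu\Big(b\mu\Lambda+\hat A_0+\frac{\hat A_1}{b(\mu-\eta)}\Big)\hat\psi .
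\end{equation}
The map $\psi\mapsto\hat\psi$ preserves determinants and monodromy. The negative of the determinant of the matrix in parentheses tends to
\[
\frac{\mu^2}4+\frac{(f_0+U_0)\mu}{\mu-1},\qquad \frac{b^2}4(\mu-\mu^{-1})^2,\qquad \frac{b^2}4(\mu^2-3+2\mu^{-1})
\]
for $\nu=1,2,3$ respectively. So the coefficient matrix of \eqref{res}, divided by $R$, converges to a matrix with eigenvalues $\pm\omega\,d\Phi/d\mu$. By Lemma \ref{L:compact}, the transition matrix along a fixed compact path has norm at most
\begin{equation}\label{trans}
\exp\Big\{R\int|\Re(\omega\,d\Phi)|+o(R)\Big\}.
\end{equation}

\emph{Step 2: the ends.} Let $l=2m_n+O(1)$. Let $\mu_1$ be a large point on a ray along which $\hat\psi_l$ is recessive. We claim that
\begin{equation}\label{end}
\log|\hat\psi_l(\mu_1)|\le(-1)^lD_n-R\,|\Re(\omega\Phi(\mu_1))|+R\,o(1).
\end{equation}
Here $D_n$ is independent of $l$ and $\mu_1$, and $o(1)$ refers to letting first $n\to\infty$ and then $\mu_1\to\infty$. We claim the same for $\hat\chi_l$ as $\mu_1\to0$, with another number $D_n'$, which is zero if $\nu=3$.

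By \eqref{Gpm} and \eqref{psi}, $\hat\psi_l$ has the form required in Lemma \ref{L:tail}, with $m=\mu$. Its limiting vector has length $|\Delta_{11}|^{(-1)^{l+1}}e^{o(R)}$, because $|l|+\log R=o(R)$. Moreover, a branch of $\Phi$ equals $\mu+\mathrm{const}+o(1)$ at $\infty$, and $\Re(\omega\mu_1)$ has the sign $(-1)^l$. The constant can therefore be absorbed in $D_n$, and \eqref{end} follows.

For $\nu=2$, the matrix $\hat A_1$ has eigenvalues $\pm f_0\neq 0$, so it is diagonalized by a bounded matrix in $SL_2(\C)$. In this basis and in the variable $m=1/\mu$, \eqref{res} has the form required in Lemma \ref{L:tail}. The diagonal part of $\xi\hat A_0$ is constant, since $\tr(A_0A_1)=k$. By Lemma \ref{L:G}, $\Delta G_+(z,0)$ is diagonal with respect to eigenbases of $A_1(z_0)$ and $\hat A_1$, and it has determinant $1$. Its entries give the term $(-1)^lD_n'$.

For $\nu=3$, the matrix $\hat A_1$ tends to a non-zero nilpotent matrix. So $V^{-1}\hat A_1V=J$ for a bounded $V\in SL_2(\C)$. The lower left entry of $V^{-1}\hat A_0V$ is $\tr(\hat A_0\hat A_1)=k$. The substitution $\hat\chi=V\diag(\mu^{-1/4},\mu^{1/4})\phi$ gives
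\[
\mu\frac{d\phi}{d\mu}=\Big\{\xi\mu^{-1/2}\begin{pmatrix}0&1/b\\ k&0\end{pmatrix}+a_n\Lambda+O(R|\mu|^{1/2})\Big\}\phi,\qquad a_n=O(R).
\]
The leading matrix anticommutes with $\Lambda$, so $\Lambda$ becomes off-diagonal when that matrix is diagonalized. Thus Lemma \ref{L:tail} applies with $m=2^{3/2}\mu^{-1/2}$. By Lemma \ref{L:G}, $V^{-1}\Delta G_+(z,0)V_0$ conjugates $J$ to $J/\xi$. It is therefore upper triangular, with diagonal entries of modulus $|\xi|^{\mp1/2}$. Its upper right entry does not contribute to the limiting vector, because it is multiplied by $\mu^{1/2}$. By \eqref{chi}, that vector has length at most $e^{o(R)}$.

For both $\nu=2$ and $\nu=3$ we have $\Phi=m+o(1)$ at $\mu=0$. This proves the claim.

\emph{Step 3: the paths.} Each determinant in $X_{j+2m_n}$ involves two solutions which are recessive at the two ends of a path $\Gamma$ specified below. Transport one of them to the other end. By \eqref{trans} and \eqref{end}, and apart from the terms $\pm D_n$ and $\pm D_n'$, the logarithm of its modulus is at most $R(\ell(\Gamma)+o(1))$. Here
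\[
\ell(\Gamma)=\lim\Big\{\int_{\mu_0}^{\mu_1}|\Re(\omega\,d\Phi)|-|\Re(\omega\Phi(\mu_0))|-|\Re(\omega\Phi(\mu_1))|\Big\},
\]
as $\mu_0,\mu_1$ tend to the ends of $\Gamma$. Each $X_j$ contains equally many $\psi$'s of even and of odd index. In Case 3 the same is true of the $\chi$'s. So the terms $\pm D_n$ and $\pm D_n'$ cancel.

Since almost every $\zeta$ is available, we may choose $\varphi$ in any open interval. The recessive solutions are identified by \eqref{args}.

\emph{Case 1.} Take $|\varphi-j\pi|<\pi/2$. Use a loop along the real axis from $+\infty$ around $1$, and one from $-\infty$ around $0$, each with a small circle of radius $\rho$. The two values of $\ell$ add up to $-2|\Re\omega|+O(\rho)$.

\emph{Case 2.} Take $(j-1)\pi<\varphi<j\pi$, and use the line $\mu=\frac12+ih$. On it $\Phi=i(h^2+\frac14)^{1/2}$, so $\ell=-|\Im\omega|$. For \eqref{end} we use the rays from the origin through the two endpoints, which approach the imaginary axis.

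\emph{Case 3.} Take $|\varphi-j\pi|<\pi/2$, and use the rays $\arg\mu=0$ and $\arg\mu=\pi$. On each, $\Phi$ is real and $|\Phi|$ has a single minimum, equal to $2$. The sum is $-8|\Re\omega|$.

\emph{Case 4.} Use the same rays. Take $0<\varphi-j\pi<\pi/2$ for $X$, and $-\pi/2<\varphi-j\pi<0$ for $X^*$. On the positive ray $\Phi$ has a single minimum $3^{3/2}$, so $\ell=-2\cdot3^{3/2}|\Re\omega|$. On the negative ray, $|\Re(\omega\Phi)|$ decreases from both ends to $0$ at $\mu=-2$, so $\ell=0$.

In every case the total is negative.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:local}]
Apply Lemma \ref{L:small} to $j,j+2,\dots,j+2N-2$. Since $m_n=o(R_n)$, the second alternative of Lemma \ref{L:rec} is impossible. Hence all the coefficients vanish, contrary to Proposition \ref{P:deg}. So the sequence \eqref{zn} cannot exist.
\end{proof}

To finish the proof of Theorem \ref{T:main}(a), consider the discs of radius $L$ centred at $r-L-1+2iLl$, where $l$ is an integer and $2L|l|\le(r-L-1)^{1/2}$. They are disjoint and lie in $|z|<r$. Their number is $\asymp\sqrt r$. Hence
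\[
N(r+1,1/\tau)\ge\frac{n(r,1/\tau)}{r+1}\ge\frac{e^{2r/\nu}}{C\sqrt r}.
\]
Together with Corollary \ref{C:up}, this gives \eqref{goal} for $d=2$.\qed

\section{The remaining statements and examples}

If $d=0$, then $w$ is an algebraic function which branches only over $0$ and $\infty$. It is therefore rational in some $x^{1/N}$, which proves Theorem \ref{T:main}(c).

For $d=1$ we use the classification of classical solutions. It is due to Watanabe \cite{Wat} for $\nu=1$, to Murata \cite{Mu} and Umemura and Watanabe \cite{UW} for $\nu=2$, and to Ohyama, Kawamuko, Sakai and Okamoto \cite{OKSO} for $\nu=3$. See also \cite{GLS} for explicit formulae.

\begin{theoremB}
If $d=1$, then $\nu\in\{1,2\}$, and the solution arises from a Riccati solution by birational B\"acklund transformations. In particular, $y$ is a rational function of $\xi$ and $\phi_\xi/\phi$, where $\xi$ is a non-zero constant multiple of $t^{1/\nu}$ and $\phi\not\equiv0$ solves a Whittaker equation
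\[
\phi_{\xi\xi}=\Big(\frac14+\frac{a_1}\xi+\frac{a_2}{\xi^2}\Big)\phi.
\]
\end{theoremB}

\begin{proof}[Proof of Theorem \ref{T:main}(b)]
Regard $\phi$ as an entire function of $z$. Gronwall's inequality gives $\log|\phi|\le C(e^{|\Re z|/\nu}+|z|)$, so $T(r,\phi)=O(e^{r/\nu}/\sqrt r)$. Since $y$ is not algebraic in $t$, the Valiron--Mohon'ko theorem \cite{La} gives
\[
T(r,y)=DN(r,1/\phi)+O(r)
\]
with an integer $D\ge1$. It remains to bound $N(r,1/\phi)$ from below.

Let $h_j$ be the solutions recessive on $\arg\xi=j\pi$, normalized by $h_{j+2}(\xi)=h_j(e^{-2\pi i}\xi)$. Write $\phi=P_jh_j+Q_jh_{j+1}$. If $P_jQ_j=0$ for all $j$, then $\phi\sim h_j\sim h_{j+2}$ for some $j$. In that case $\phi_\xi/\phi$ is single-valued and meromorphic at $0$ and $\infty$. It is then rational, contrary to $d=1$.

So $P_jQ_j\neq0$ for some $j$. The proof of Lemma \ref{L:rec} applies to the numbers $P_jQ_j$, and also $|P_j|+|Q_j|\le C^{|j|+1}$. Hence every block of a fixed number of consecutive integers contains a $j$ with $\log|P_j/Q_j|=O(|j|+1)$. For such a $j$, the zeros of $\phi$ in $j\pi\le\arg\xi\le(j+1)\pi$ are the roots of
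\[
\xi+2a_1\log\xi+O(1/\xi)=L_j+2\pi il,\qquad l\in\mathbf Z,
\]
where $L_j=O(|j|+1)$ and the error term is uniform in $j$.

Let $|j|\le\sqrt r$, and put $R=e^{(r-C)/\nu}$. By Rouch\'e's theorem, there is a root for each $l$ of the appropriate sign with $R/2\le2\pi|l|\le R$. These roots lie in $|z|<r$ if $C$ is large. Thus $n(r,1/\phi)\ge\sqrt r\,e^{r/\nu}/C$, and \eqref{goal} follows as before.
\end{proof}

Corollary \ref{C:sub} is an immediate consequence of Theorem \ref{T:main}.

\begin{proof}[Proof of Theorem \ref{T:sector}]
The points to be counted are the zeros of $y$. By the second order equation for $y$, we have $y'=\pm t$ at each of them. By the first equation of \eqref{sys}, $c$ is holomorphic except at zeros of $y$, and it has a double pole at those with $y'=-t$. Since $(\tau'/\tau)'=tc$, the zeros of $\tau$ are among the zeros of $y$ and include all those with $y'=-t$.

The opposite choice of the square root in \S2.1 replaces $t$ by $-t$. It gives a second tau function, which accounts for the other zeros. Now apply Proposition \ref{P:local} to both functions, and note that $e^{2\Re z/\nu}\asymp|x|^{2\kappa}$. One disc gives the lower bound. A covering of the half-strip by discs gives the upper bound.
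\end{proof}

\begin{example}[Bessel functions]
Take $\eta=0$, $\eps=\frac12$ and $k=\theta/2$. Then \eqref{sys} has the solution $c=\frac12$, $y=-\phi'/\phi$, where $\phi=t^{-\theta/2}J_\theta(2t^{1/2})$. Here $d=1$. The corresponding solution of \eqref{P3} has $T(r,W)\asymp e^r/\sqrt r$.
\end{example}

\begin{example}[The radial sinh-Gordon equation]
Take $\alpha=\beta=0$ and $\gamma=-\delta=1$ in \eqref{P3}. By \cite{Mu,UW}, the only solutions with $d\le1$ are the constants $\pm1$, $\pm i$. Every other solution has $T(r,W)\asymp e^{2r}/\sqrt r$. This includes the truncated solutions, which have only finitely many poles in a large sector at infinity.
\end{example}

\section{Concluding remarks}

Theorem \ref{T:main} shows that the growth of $W$ detects the transcendence degree of $w$. In particular, a solution with $\liminf_{r\to\infty}\sqrt r\,e^{-2\kappa r}T(r,W)=0$ satisfies an algebraic differential equation of first order. Theorem B is used only for part (b).

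We have determined the order of magnitude of $T(r,W)$, but we do not claim that $\sqrt r\,e^{-d\kappa r}T(r,W)$ has a limit. Lemma \ref{L:rec} controls one coefficient in each block of sheets. An asymptotic formula would need information on the individual coefficients, and may depend on arithmetic properties of the eigenvalues of $\M$.

\appendix
\section{Preliminaries on linear systems}

\begin{lemma}\label{L:mod}
Let $Y_1,Y_2$ be fundamental matrices of two $2\times2$ systems near an irregular singular point. Suppose that their exponential parts are $e^{\pm E}$, up to bounded terms in the exponent. Suppose also that, in every sector, the same constant vectors $v$ make $Y_1v$ and $Y_2v$ recessive. Then $Y_1Y_2^{-1}$ grows at most polynomially in every sector of finite opening.
\end{lemma}

\begin{proof}
In $j\pi\le\arg E\le(j+1)\pi$, use the recessive vectors of the $j$th and $(j+1)$st sectors as a basis. Then $Y_i=F_i\diag(e^{\mp E},e^{\pm E})$, where $F_i^{\pm1}$ grow at most polynomially. The exponentials cancel in $Y_1Y_2^{-1}$.
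\end{proof}

\begin{lemma}\label{L:compact}
Let $B_n\to B$ uniformly on $[0,1]$, where the matrices are continuous, $2\times2$ and traceless. Let $\pm\beta(s)$ be the eigenvalues of $B(s)$, and let $R_n\to\infty$. The transition matrix of $d\phi/ds=R_nB_n\phi$ has norm at most $\exp\{R_n\int_0^1|\Re\beta|\,ds+o(R_n)\}$.
\end{lemma}

\begin{proof}
Let $\rho>0$. For each $s_0$ there is a Hermitian norm in which $B(s_0)$ is triangular with off-diagonal entry smaller than $\rho$. In this norm $\frac d{ds}\log|\phi|\le R_n(|\Re\beta|+2\rho)$ for $s$ near $s_0$ and large $n$. Finitely many such norms suffice, and the changes of norm cost a factor independent of $n$.
\end{proof}

\begin{lemma}\label{L:tail}
Consider a ray from the origin on which $|\Re(\omega m)|\ge a|m|$, with $a>0$. Suppose that on this ray, for $|m|\ge2$,
\[
\frac{d\phi}{dm}=\Big(2R\omega\Lambda+\frac{2\vartheta\Lambda+RN}{m}+O(R|m|^{-2})\Big)\phi .
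\]
Here $\omega,\vartheta$ are fixed, and $N$ is off-diagonal, independent of $m$ and bounded in $R$. Let $\phi=\exp\{\mp(R\omega m+\vartheta\log m)\}(\phi_\infty+o(1))$ be recessive. Then, for large $R$ and $|m_1|$,
\[
|\phi(m_1)|\le|\phi_\infty|\,|m_1|^C\exp\{-R|\Re(\omega m_1)|+CR/|m_1|\}.
\]
\end{lemma}

\begin{proof}
Choose a bounded off-diagonal $K$ with $[2\omega\Lambda,K]=-N$, and put
\[
\phi=\exp\{\mp(R\omega m+\vartheta\log m)\}(I+K/m)\tilde\phi.
\]
The coefficient matrix for $\tilde\phi$ is a diagonal matrix plus $O(R|m|^{-2})$. The diagonal entries are $0$ and $\pm2(R\omega+\vartheta/m)$, and the second produces growth along the ray. Thus $\frac d{d|m|}\log|\tilde\phi|\ge-CR|m|^{-2}$. Integrate from $m_1$ to $\infty$, where $\tilde\phi\to\phi_\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CGL} M. Cafasso, P. Gavrylenko and O. Lisovyy, \emph{Tau functions as Widom constants}, Comm. Math. Phys. \textbf{365} (2019), 741--772.

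\bibitem{CY} Y. M. Chiang and K. W. Yu, \emph{Subnormal solutions of non-homogeneous periodic ODEs, special functions and related polynomials}, J. reine angew. Math. \textbf{651} (2011), 127--164.

\bibitem{GO} A. A. Goldberg and I. V. Ostrovskii, \emph{Value Distribution of Meromorphic Functions}, Amer. Math. Soc., 2008.

\bibitem{GLS} V. I. Gromak, I. Laine and S. Shimomura, \emph{Painlev\'e Differential Equations in the Complex Plane}, de Gruyter, 2002.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{JM} M. Jimbo and T. Miwa, \emph{Monodromy preserving deformation of linear ordinary differential equations with rational coefficients II}, Physica D \textbf{2} (1981), 407--448.

\bibitem{La} I. Laine, \emph{Nevanlinna Theory and Complex Differential Equations}, de Gruyter, 1993.

\bibitem{LNR} O. Lisovyy, H. Nagoya and J. Roussillon, \emph{Irregular conformal blocks and connection formulae for Painlev\'e V functions}, arXiv:1806.08344.

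\bibitem{Mu} Y. Murata, \emph{Classical solutions of the third Painlev\'e equation}, Nagoya Math. J. \textbf{139} (1995), 37--65.

\bibitem{Oh} Y. Ohyama, \emph{Rational transformations of confluent hypergeometric equations and algebraic solutions of the Painlev\'e equations: P1 to P5}, RIMS K\^oky\^uroku Bessatsu \textbf{B2} (2007).

\bibitem{OKSO} Y. Ohyama, H. Kawamuko, H. Sakai and K. Okamoto, \emph{Studies on the Painlev\'e equations V: third Painlev\'e equations of special type $P_{\rm III}(D_7)$ and $P_{\rm III}(D_8)$}, J. Math. Sci. Univ. Tokyo \textbf{13} (2006), 145--204.

\bibitem{Sa} Y. Sasaki, \emph{Value distribution of the third Painlev\'e transcendents in sectorial domains}, Proc. Japan Acad. Ser. A \textbf{83} (2007), 79--82.

\bibitem{SW} G. Segal and G. Wilson, \emph{Loop groups and equations of KdV type}, Publ. Math. IH\'ES \textbf{61} (1985), 5--65.

\bibitem{Sh04} S. Shimomura, \emph{Growth of modified Painlev\'e transcendents of the fifth and the third kind}, Forum Math. \textbf{16} (2004), 231--247.

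\bibitem{Sh08} S. Shimomura, \emph{Equi-distribution of values for the third and the fifth Painlev\'e transcendents}, Nagoya Math. J. \textbf{192} (2008), 89--109.

\bibitem{Sh13} S. Shimomura, \emph{Frequency of $a$-points for the fifth and the third Painlev\'e transcendents in a sector}, Tohoku Math. J. \textbf{65} (2013), 591--605.

\bibitem{ShEll} S. Shimomura, \emph{Elliptic asymptotic representation of the fifth Painlev\'e transcendents}, arXiv:2012.07321; \emph{Boutroux ansatz for the degenerate third Painlev\'e transcendents}, arXiv:2207.11495; \emph{Elliptic asymptotics for the complete third Painlev\'e transcendents}, arXiv:2211.00886.

\bibitem{Sh25} S. Shimomura, \emph{Full characterisation of Painlev\'e V asymptotics and nonlinear monodromy-Stokes structure}, arXiv:2509.01385.

\bibitem{St} N. Steinmetz, \emph{A unified approach to the Painlev\'e transcendents}, arXiv:1601.04031.

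\bibitem{UW} H. Umemura and H. Watanabe, \emph{Solutions of the third Painlev\'e equation I}, Nagoya Math. J. \textbf{151} (1998), 1--24.

\bibitem{Wa} W. Wasow, \emph{Asymptotic Expansions for Ordinary Differential Equations}, Interscience, 1965.

\bibitem{Wat} H. Watanabe, \emph{Solutions of the fifth Painlev\'e equation I}, Hokkaido Math. J. \textbf{24} (1995), 231--267.

\end{thebibliography}

\end{document}
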